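# A short proof of the Hanihara–Nakajima theorem by local cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanihara and Nakajima construct Calabi–Yau algebras and non-commutative crepant resolutions from vector bundles whose determinant is the canonical bundle. We deduce both parts of their theorem from one computation: the local cohomology of the algebra along the zero section is its graded dual, up to shift and twist. The only geometric duality theorem used is Serre duality on the base. The proof also removes their hypothesis that the tilting object contains a line bundle.

## 1. Introduction

Let $k$ be any field and $X$ a smooth projective variety of dimension $d$ over $k$. Let $E$ be a vector bundle of rank $r$ on $X$ with $\det E\cong\omega_X$. Put
$$\mathcal S=\operatorname{Sym}E^\vee,\qquad \pi\colon Y=\operatorname{Spec}_X\mathcal S\to X,\qquad n=d+r .$$
Let $T\in \mathsf D^b(\operatorname{coh}X)$ be a tilting object, not necessarily a sheaf, such that $U=\pi^*T$ is also tilting. The grading of $\mathcal S$ gives gradings on
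$$\Gamma=\operatorname{End}_Y(U)=\bigoplus_{j\ge0}\operatorname{Hom}_X(T,T\otimes\mathcal S_j),\qquad R=H^0(Y,\mathcal O_Y).$$

A *non-commutative crepant resolution* (NCCR) of a Gorenstein normal domain $R$ is an algebra $\operatorname{End}_R(M)$, with $M\neq0$ finitely generated and reflexive, that has finite global dimension and is maximal Cohen–Macaulay over $R$.

**Theorem 1.**

1. The algebra $\Gamma$ is $n$-Calabi–Yau of Gorenstein parameter $r$. That is, it is perfect over $\Gamma^e=\Gamma^{\mathrm{op}}\otimes_k\Gamma$, and
$$\operatorname{RHom}_{\Gamma^e}(\Gamma,\Gamma^e)[n]\cong\Gamma(r)$$
in the derived category of graded bimodules.
2. Suppose that $E^\vee$ is semiample, meaning that $\mathcal S_m$ is globally generated for some $m>0$. Then $R$ is a finitely generated Gorenstein normal domain, $f\colon Y\to\operatorname{Spec}R$ is a projective crepant resolution, and $\Gamma$ is module-finite over $R$ and is an NCCR of $R$.

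This is the main theorem of Hanihara and Nakajima [HN, Theorem 1.3], except that in (2) they also assume that $T$ has a line bundle as a direct summand.

### Previous proofs

The ungraded form of (1) is well known; see [G, Proposition 3.3.1] and [HK, §3]. The shortest previous proof I know identifies complexes on $Y\times Y$ with complexes of bimodules, a dictionary worked out in [LS], and then applies Grothendieck duality to the diagonal. To obtain the grading, [HN] combines this dictionary and Grothendieck duality with the self-duality of a Koszul complex on $Y\times_XY$.

Part (2) has required a separate argument. The criteria of Toda–Uehara [TU, Proposition A.2] and Iyama–Wemyss [IW, Theorem 1.5] give an NCCR once $R$ is known to be Gorenstein and $f$ is known to be a crepant resolution. The proof in [HN] uses Iyama and Reiten's theory of Calabi–Yau orders, the structure of hereditary orders, a dg quotient by an idempotent, a study of the generic fibre, and [IW].

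For $E=\omega_X$ and $T$ a vector bundle, (2) is due to Van den Bergh [V2, §7] when $X$ is Fano, and to Tomonaga [To, Theorem 4.3] in general. In that case Tomonaga assumes neither semiampleness nor a line bundle summand: he first proves semiampleness, cohomology vanishing and bigness of $\omega_X^{-1}$.

### What is new

We prove both parts from the single formula
$$\operatorname{RHom}_Y(U,U\otimes K)\cong (D\Gamma)(r)[-n],\tag{$*$}$$
where $K$ is the local cohomology complex of $\mathcal O_Y$ along the zero section and $D$ is the graded dual.

- Read over $\Gamma$, the formula gives the Calabi–Yau isomorphism, including the parameter $r$.
- Read over $R$, together with its analogue for $\mathcal O_Y$, it says that $\Gamma$ is Cohen–Macaulay and that $R$ is Gorenstein of dimension $n$. The dimension forces $f$ to be birational.

The proof of Theorem 1 uses no Grothendieck duality, no product $Y\times Y$, no dictionary between kernels and bimodules, no theory of orders and no NCCR criterion. Apart from quoting the tilting theorem, it stays within ordinary derived categories. The removal of the line bundle hypothesis appears to be new for $r>1$ and for tilting complexes.

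The ingredients are classical. The lemma behind $(*)$ is a graded form of Serre duality with supports. Relating the bimodule dual of a graded algebra to its local cohomology is an idea of Van den Bergh [V1]. Testing smoothness on simple modules is as in Reyes–Rogalski [RR], and testing the Gorenstein property by graded local cohomology is as in Goto–Watanabe [GW].

The proof occupies §§3–5. Section 6, which is not needed for Theorem 1, recovers the dg version and the self-dual resolution of [HN, Theorem 3.4].

## 2. Conventions and standard facts

Modules are right modules unless stated otherwise. For a graded object $V$ we put $V(a)_j=V_{a+j}$, and for a graded vector space $(DV)_j=(V_{-j})^*$. Graded Hom and Ext groups are direct sums over all twists. They agree with the ungraded groups when the first argument is perfect.

Let $\mathsf D$ be the derived category of graded quasi-coherent $\mathcal S$-modules, viewed as graded sheaves on $Y$. Besides Serre duality on $X$ and basic scheme theory, we use the following facts.

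**(T1)** The finite-dimensional algebra $A=\operatorname{End}_X(T)=\Gamma_0$ has finite global dimension, and $\mathsf D^b(\operatorname{coh}X)\simeq \mathsf K^b(\operatorname{add}T)$. See [KK].

**(T2)** The twists $U(j)$ are compact generators of $\mathsf D$, since
$$\operatorname{Hom}_{\mathsf D}(U(-j),F[i])=\operatorname{Ext}^i_X(T,F_j).$$
They have no extensions in nonzero degrees. By the tilting theorem [K], the functor $\Phi=\operatorname{RHom}(U,-)$ is therefore an equivalence from $\mathsf D$ to the derived category of graded $\Gamma$-modules. It commutes with twists. It takes perfect complexes to perfect complexes, because they are compact.

**(L)** Let $R$ be a finitely generated, non-negatively graded, commutative $k$-algebra with $R_0$ a field, and let $\mathfrak m=R_{>0}$. A finitely generated graded module $M\ne0$ is Cohen–Macaulay of dimension $n$ if and only if $H^i_{\mathfrak m}(M)=0$ for $i\ne n$. If this holds for $R$, then $\omega_R=DH^n_{\mathfrak m}(R)$, and $R$ is Gorenstein if this module is free. See [BH, §§3.5–3.6] and [GW].

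## 3. The computation

Identify $X$ with the zero section, and let $\iota\colon Y\setminus X\to Y$ be the inclusion. Define $K\in\mathsf D$ by the triangle
$$K\to\mathcal O_Y\to \mathrm R\iota_*\mathcal O_{Y\setminus X}.$$

**Lemma.** For perfect $F,G\in\mathsf D$ there are isomorphisms
$$\operatorname{Ext}^i(F,G\otimes K)\cong \big(D\operatorname{Ext}^{n-i}(G,F)\big)(r),$$
natural in $F$ and $G$ for homogeneous morphisms of every degree.

*Proof.* Work over an affine open subset of $X$ on which $E^\vee$ has a basis $y_1,\dots,y_r$. There $K$ is the extended Čech complex of the variables of a polynomial ring. Its cohomology lies in degree $r$ and is free over $\mathcal O_X$ on the monomials $y_1^{-a_1}\cdots y_r^{-a_r}$ with all $a_i\geq1$.

Thus $K=\mathcal H[-r]$ for a graded sheaf $\mathcal H$ living in degrees $\le -r$. The sheaf $\mathcal H_{-r}$ is a line bundle, and multiplication
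$$\mathcal S_j\otimes\mathcal H_{-r-j}\to\mathcal H_{-r}$$
is a perfect pairing. A change of basis multiplies the generator $(y_1\cdots y_r)^{-1}$ by a character of the algebraic group $\mathrm{GL}_r$. Diagonal matrices show that this character is $\det^{-1}$. Hence $\mathcal H_{-r}\cong\det E\cong\omega_X$, and
$$K\cong I(\omega_X)(r)[-r],\qquad\text{where}\quad I(W)_{-j}=\mathcal Hom_X(\mathcal S_j,W).$$

The functor $I$, from quasi-coherent sheaves on $X$ to graded $\mathcal S$-modules, is right adjoint to $N\mapsto N_0$. Both functors are exact, so the adjunction passes to derived categories. Put $N=G^\vee\otimes F$. Each $N_j$ lies in $\mathsf D^b(\operatorname{coh}X)$, so adjunction and Serre duality on $X$ give natural isomorphisms
$$
\begin{aligned}
\operatorname{Hom}_{\mathsf D}(F,G\otimes K[i])&\cong\operatorname{Hom}_{\mathsf D}(N,K[i])
\cong\operatorname{Ext}_X^{i-r}(N_{-r},\omega_X)\\
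&\cong H^{n-i}(X,N_{-r})^*=\big(\operatorname{Ext}^{n-i}(G,F)_{-r}\big)^*.
\end{aligned}
$$
Apply this to all twists of $F$ and take the direct sum. ∎

Taking $F=G=U$ gives $(*)$. By naturality in both variables, the isomorphism on the only nonzero cohomology group is an isomorphism of $\Gamma$-bimodules.

## 4. Proof of Theorem 1(1)

### The isomorphism

We claim that there are isomorphisms of graded bimodules
$$
\operatorname{Ext}^i_{\Gamma^e}(\Gamma,\Gamma^e)
\overset{\text{(a)}}{\cong}\operatorname{Ext}^i_\Gamma(D\Gamma,\Gamma)
\overset{\text{(b)}}{\cong}\operatorname{Ext}^{i-n}_\Gamma(D\Gamma,D\Gamma)(r)
\overset{\text{(c)}}{\cong}
\begin{cases}\Gamma(r)&i=n,\\0&i\ne n.\end{cases}
$$
The two middle terms are bimodules through the left actions on their arguments. A complex with only one nonzero cohomology module is determined by that module, so the claim gives the required isomorphism.

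**(a)** For graded modules $M,N$, the bar resolution gives a natural isomorphism
$$\operatorname{Ext}^i_{\Gamma^e}(\Gamma,\operatorname{Hom}_k(M,N))\cong\operatorname{Ext}^i_\Gamma(M,N).$$
Since $\Gamma$ is non-negatively graded with finite-dimensional components, the map
$$\Gamma\otimes_k\Gamma\to\operatorname{Hom}_k(D\Gamma,\Gamma),\qquad x\otimes y\mapsto(\xi\mapsto\xi(x)y),$$
is bijective. It matches the outer bimodule structure with the right actions on $D\Gamma$ and $\Gamma$, and the inner structure with the left actions. This proves (a).

**(b)** Put $C=U\otimes K$. The cone of $C\to U$ is $\mathrm R\iota_*\iota^*U$, and $\iota^*C=0$. By adjunction, the map
$$\operatorname{Ext}^*(C,C)\to\operatorname{Ext}^*(C,U)$$
is therefore bijective. It is a bimodule map, since $\Gamma$ acts compatibly on $C$ and $U$. Now apply the equivalence $\Phi$. It sends $U$ to $\Gamma$ and, by $(*)$, sends $C$ to $(D\Gamma)(r)[-n]$. In both cases the action of $\Gamma$ becomes left multiplication. Undoing the shift and twist in the first argument gives (b).

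**(c)** The functor $\operatorname{Hom}_\Gamma(-,D\Gamma)=D(-)$ is exact, and $DD\Gamma=\Gamma$.

### Perfectness

Let $J$ be the graded Jacobson radical of $\Gamma^e$. In the minimal graded projective bimodule resolution of $\Gamma$, the $i$-th term reduces modulo $J$ to $\operatorname{Tor}_i^{\Gamma^e}(\Gamma,\Gamma^e/J)$. By graded Nakayama, it suffices to show that $\operatorname{Tor}_*^{\Gamma^e}(\Gamma,N)$ has finite total dimension for every finite-dimensional $A$-bimodule $N$.

This can be checked after extending $k$ to its algebraic closure. Facts (T1) and (T2) remain valid even if $X$ becomes disconnected. Then $N$ is filtered by bimodules $S'\otimes_kS$, with $S'$ a simple left and $S$ a simple right $A$-module, and
$$\operatorname{Tor}_*^{\Gamma^e}(\Gamma,S'\otimes_k S)=\operatorname{Tor}_*^\Gamma(S,S').$$

This space is finite-dimensional because $S$ is perfect over $\Gamma$. Indeed, $S$ is perfect over $A$ by (T1). Moreover $A=\Phi(z_*T)$, where $z\colon X\to Y$ is the zero section, and $z_*T$ is perfect because $Y$ is smooth. So $A$ is perfect over $\Gamma$ by (T2). ∎

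## 5. Proof of Theorem 1(2)

**Step 1. Finiteness.** Choose global sections $s_1,\dots,s_l$ generating $\mathcal S_m$. Their common zero set in $Y$ is $X$. The sheaf $\mathcal S$ is generated over $\mathcal O_X[s_1,\dots,s_l]$ by $\mathcal S_0,\dots,\mathcal S_{m-1}$. Thus $Y\to X\times\mathbb A^l$ is finite and $Y\to\mathbb A^l$ is proper.

Consequently $R$, $\Gamma$ and $\bigoplus_iH^i(Y,U)$ are finite over $k[s_1,\dots,s_l]$. In particular, the ideal $(s_1,\dots,s_l)R$ has radical $\mathfrak m=R_{>0}$. The map $f$ is proper, hence projective since $Y$ is quasi-projective. The ring $R$ is a normal domain because $Y$ is normal and integral, and $R_0=H^0(X,\mathcal O_X)$ is a field.

**Step 2. $H^i(Y,\mathcal O_Y)=0$ for $i\ne0$.** By (T1), the integer $1=\operatorname{rank}\mathcal O_X$ is an integral combination of ranks of objects of $\operatorname{add}T$. Here the rank of a complex is the alternating sum of the ranks of its terms. So some $T'\in\operatorname{add}T$ has rank invertible in $k$.

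The composite of the unit and the trace,
$$\mathcal O_X\to T'^\vee\otimes T'\to\mathcal O_X,$$
is multiplication by this rank. Hence $\mathcal O_Y\in\operatorname{add}(U^\vee\otimes U)$, and the vanishing follows because $U$ is tilting.

**Step 3. $R$ is Gorenstein and $\Gamma$ is Cohen–Macaulay.** Let $F$ be $\mathcal O_Y$ or $U$, so that $\operatorname{RHom}(F,F)$ is the module $\Lambda=R$ or $\Lambda=\Gamma$, respectively. Let $\check C$ be the extended Čech complex of $s_1,\dots,s_l$ over $R$. Since these functions cut out $X$, we have $K\cong\mathcal O_Y\otimes_R\check C$. The projection formula and the Lemma give
$$
H^i_{\mathfrak m}(\Lambda)=H^i(\Lambda\otimes_R\check C)\cong\operatorname{Ext}^i(F,F\otimes K)\cong
\begin{cases}(D\Lambda)(r)&i=n,\\0&i\neq n.\end{cases}
$$
These isomorphisms are $R$-linear by naturality. By (L), both $R$ and $\Gamma$ are Cohen–Macaulay of dimension $n$, and $\omega_R\cong R(-r)$. So $R$ is Gorenstein.

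**Step 4. $f$ is a crepant resolution.** The map $f$ is dominant, and $\dim Y=n=\dim R$ by Step 3. Its generic fibre is therefore finite. So is its fibre over a prime $\mathfrak p$ of height one, since
$$\dim f^{-1}(V(\mathfrak p))\le n-1=\dim V(\mathfrak p).$$
Hence, for $\operatorname{ht}\mathfrak p\le1$, the scheme $Y_{\mathfrak p}=Y\times_R\operatorname{Spec}R_{\mathfrak p}$ is proper and quasi-finite over $R_{\mathfrak p}$. It is thus finite over $R_{\mathfrak p}$, and in particular affine. Its ring of functions is $R_{\mathfrak p}$, so
$$Y_{\mathfrak p}=\operatorname{Spec}R_{\mathfrak p}\qquad(\operatorname{ht}\mathfrak p\le1).$$
In particular $f$ is birational. It is crepant because
$$\omega_Y\cong\pi^*(\omega_X\otimes\det E^\vee)\cong\mathcal O_Y\cong f^*\omega_R .$$

**Step 5. $\Gamma$ is an NCCR.** Tensoring any module with the finite projective bimodule resolution from §4 shows that $\Gamma$ has finite global dimension.

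Let $M$ be the reflexive hull of the $R$-module $\bigoplus_iH^i(Y,U)$. It remains to show that the action map $\Gamma\to\operatorname{End}_R(M)$ is bijective; this also gives $M\neq0$. Both sides are reflexive, the left side by Step 3. So it suffices to check bijectivity at primes $\mathfrak p$ of height at most one.

By Step 4, $U$ localizes to a perfect complex $U_{\mathfrak p}$ over the principal ideal domain $R_{\mathfrak p}$. It has endomorphism ring $\Gamma_{\mathfrak p}$ and no self-extensions in nonzero degrees. A perfect complex over a principal ideal domain is a direct sum of shifted cyclic modules. A torsion summand would give a self-extension in degree one. Two free summands in different degrees would also give a self-extension in a nonzero degree. So $U_{\mathfrak p}$ is a shift of a free module, namely of $M_{\mathfrak p}$, and $\Gamma_{\mathfrak p}=\operatorname{End}_{R_{\mathfrak p}}(M_{\mathfrak p})$. ∎

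## 6. Complement: the dg version

Now let $T$ be any object that generates $\mathsf D^b(\operatorname{coh}X)$ as a thick subcategory. Put $A=\operatorname{REnd}_X(T)$ and $\Gamma=\operatorname{REnd}_Y(\pi^*T)$, the latter with its Adams grading. We work in dg enhancements, and all tensor products are derived. Set
$$\Psi(G)=\operatorname{RHom}_X(T,T\otimes G),\qquad P_i=\Gamma\otimes_A\Psi(\textstyle\bigwedge^iE^\vee)\otimes_A\Gamma(-i),$$
and write $P^\dagger=\operatorname{RHom}_{\Gamma^e}(P,\Gamma^e)(-r)[d]$.

**Theorem 2** ([HN, Theorem 3.4]).

1. $\Gamma$ is the total complex of a complex $P_r\to\dots\to P_0$, and is perfect over $\Gamma^e$.
2. $\operatorname{RHom}_{\Gamma^e}(\Gamma,\Gamma^e)[n]\cong\Gamma(r)$.
3. The complex $P_r\to\dots\to P_0$ is isomorphic to its dual $P_0^\dagger\to\dots\to P_r^\dagger$. Precisely, their total complexes are quasi-isomorphic compatibly with the filtrations by columns.

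The construction in (1) is that of [HN]. They deduce (2) from (3). Here (2) is proved directly, and (3) follows formally.

*Proof.* (1) The composition map
$$\operatorname{RHom}_X(T,F)\otimes_A\Psi(G)\to\operatorname{RHom}_X(T,F\otimes G)$$
is an isomorphism for $F=T$, hence for all $F$. So $\Psi$ takes tensor products over $X$ to tensor products over $A$. Also $\Psi(\mathcal S)=\Gamma$. Apply $\Psi$ to the Koszul bimodule resolution of $\mathcal S$, whose terms are $\mathcal S\otimes\bigwedge^iE^\vee\otimes\mathcal S(-i)$. This gives the required complex.

The dg algebra $A$ is homologically smooth because $X$ is smooth and projective [LS, Theorem 1.2]. Hence every $A^e$-module with finite-dimensional total cohomology is perfect. So $P_i$ lies in $\mathcal B_i=\operatorname{thick}\Gamma^e(-i)$, and $\Gamma$ is perfect over $\Gamma^e$.

(2) The isomorphism of the Lemma is built from adjunctions and composition with the Serre trace, so it is natural at the dg level. Thus $(*)$ holds in the derived category of graded dg bimodules. The functor $\Phi$ is still an equivalence [K]. Each $\Gamma_j$ has finite-dimensional total cohomology, and $\Gamma_j=0$ for $j<0$. The natural maps in (a), (b) and (c) of §4 are therefore quasi-isomorphisms of dg bimodules:
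$$\operatorname{RHom}_{\Gamma^e}(\Gamma,\Gamma^e)\cong\operatorname{RHom}_\Gamma(D\Gamma,\Gamma)\cong\operatorname{RHom}_\Gamma(D\Gamma,D\Gamma)(r)[-n]\cong\Gamma(r)[-n].$$

(3) By (1) and (2), both complexes have total complex $\Gamma$. Their columns give finite filtrations $F_\bullet$ and $F'_\bullet$ of $\Gamma$. The $i$-th quotients are $P_i[i]$ and $P_{r-i}^\dagger[i]$, and both lie in $\mathcal B_i$.

Since $\Gamma^e$ is non-negatively graded, the complexes of Adams degree zero morphisms from $\mathcal B_i$ to $\mathcal B_j$ are acyclic for $i<j$. The same is then true of morphisms from $F_i$ to $\Gamma/F'_i$, and from $F'_i$ to $\Gamma/F_i$. So the identity of $\Gamma$ lifts, uniquely up to homotopy, to maps of filtrations in both directions. By uniqueness these maps are mutually inverse. ∎
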